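\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Principal ideals in Engel Lie algebras and superalgebras]{Odd derivations and principal ideals in Engel Lie algebras and superalgebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelmanov conjectured that in an $n$-Engel Lie algebra of characteristic $p>n$, the ideals generated by one element are nilpotent of bounded class. We show that the corresponding statement for Lie superalgebras is false in every characteristic $p\ge 5$. Namely, there is a $(p-1)$-Engel Lie superalgebra in which an odd element generates a non-solvable ideal. It is obtained by adjoining an odd variable and an odd derivation to a $(p-2)$-Engel Lie algebra. Because of a symmetry special to degree $p$, this raises the Engel index by only one.

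We then apply the construction twice, which produces an even element. This does not settle the conjecture for ordinary Lie algebras, but it shows that the conjecture contains a global nilpotency theorem. Namely, if it holds in characteristic $p$, then every $n$-Engel Lie algebra of characteristic $p\ge \frac32 n+4$ is nilpotent. By an example of Razmyslov, this bound is optimal up to a constant factor. Finally, we show that the conjecture holds in some range $p>Cn$ if and only if global nilpotency holds in some range $p>C'n$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to test Zelmanov's conjecture on principal ideals of Engel Lie algebras in the category of supervector spaces, and to draw consequences for ordinary Lie algebras.

A Lie algebra is $n$-Engel if $(\ad a)^n=0$ for each of its elements $a$. Suppose the characteristic is $0$ or $p>n$. Then such an algebra is locally nilpotent (Kostrikin, \cite{Ko}), and it is nilpotent if it is solvable (Higgins, \cite{H}). Zelmanov \cite{Z} proved that it is always nilpotent in characteristic zero, and hence also when $p$ is sufficiently large compared to $n$. Some restriction on $p$ is necessary, since Razmyslov \cite{R} constructed non-solvable $(p-2)$-Engel Lie algebras for all $p\ge 5$.

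For the whole range $p>n$, Zelmanov proposed a weaker statement. A Lie algebra is called {\it $k$-strong} if every ideal generated by one element is nilpotent of class less than $k$. The conjecture is that every $n$-Engel Lie algebra of characteristic $p>n$ is $k$-strong for some $k$ (see \cite{DT}, Subsection 1.6, Conjecture (a)). It would imply that the nilpotency class grows at most linearly with the number of generators. By a theorem of Vaughan-Lee and Zelmanov (see \cite{DT}, Corollary 2.12), it would also imply that the associative algebra generated by the operators $\ad a$ satisfies a polynomial identity. The $k$-strong condition is also a key step in the recent proof by d'Elb\'ee and Traustason \cite{DT} that $\omega$-categorical $n$-Engel Lie algebras of characteristic $p\ge n$ are nilpotent.

For $p>n$ the Engel identity is equivalent to a multilinear identity, so it makes sense for Lie superalgebras. The theorems of Higgins and Zelmanov carry over to them by passing to the Grassmann envelope. Our first result (Theorem \ref{super}) is that the conjecture does not. For every $p\ge 5$ there is a $(p-1)$-Engel Lie superalgebra of characteristic $p$ with an odd element generating a non-solvable ideal.

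The example is obtained from Razmyslov's algebra by the construction
$$
L\mapsto L^\sharp=(\Lambda(\xi)\otimes L)\rtimes \kk\partial,
$$
where $\xi$ is an odd variable and $\partial=\partial/\partial\xi$. For general $n$ we show that this multiplies the Engel index by at most about $3/2$. In degree $p$ there is a sharper statement, because the linearized $(p-1)$-Engel polynomial is symmetric in all $p$ of its arguments. Using this, we prove that $L^\sharp$ is $(p-1)$-Engel if and only if $L$ is $(p-2)$-Engel.

We then turn to ordinary Lie algebras. The superalgebra $L^{\sharp\sharp}$ has an {\it even} element whose ideal contains $L$, and an even element is also an element of the Grassmann envelope. So any Engel Lie algebra can be placed, up to Grassmann coefficients, inside a principal ideal of an ordinary Lie algebra of larger Engel index. This gives our second result (Theorem \ref{ordinary} and Corollary \ref{threshold}): Zelmanov's conjecture in characteristic $p$ implies that all $n$-Engel Lie algebras with $2p\ge 3n+8$ are nilpotent. Thus, although the conjecture concerns one element at a time, it implies the global nilpotency theorem with a linear bound on the characteristic.

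We stress that we neither prove nor disprove the conjecture for ordinary Lie algebras, and that the linear bound is conditional on it. Proposition \ref{limit} explains why our construction does not give an ordinary counterexample.

The ingredients are classical. Algebras of the form $L^\sharp$ occur in the description of semisimple Lie superalgebras by Kac \cite{Ka}, which follows the work of Block \cite{B}. The use of Grassmann envelopes in the study of identities is due to Kemer \cite{Ke}, and superalgebras were applied to the Engel identity in \cite{Z}. The symmetry in degree $p$ goes back to Zassenhaus and Jacobson (cf.\ \cite{J}, Chapter V).

The paper is arranged as follows. Section 2 contains the facts about Engel identities that we need. In Section 3 we bound the Engel index of $L^\sharp$. In Section 4 we give the counterexample for superalgebras, and in Section 5 we derive the results on ordinary Lie algebras.

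\section{Engel identities}

\subsection{Engel Lie superalgebras}
We work over a field $\kk$ of characteristic $0$ or $p\ge 5$. A condition of the form $p>n$ is understood to hold in characteristic zero. Let $G=G_0\oplus G_1$ be the unital Grassmann algebra on generators $e_1,e_2,\dots$. If $L$ is a Lie superalgebra and $B$ is a supercommutative algebra, then the even part $(B\otimes L)_0$ is an ordinary Lie algebra. The {\it Grassmann envelope} of $L$ is $G(L):=(G\otimes L)_0$. We often omit the sign $\otimes$ in its elements.

\begin{definition}
A Lie superalgebra $L$ is {\it $n$-Engel} if the Lie algebra $G(L)$ is $n$-Engel.
\end{definition}

We will use the following consequence of the sign rule. Let $f$ be a multilinear Lie polynomial in $r$ variables, and let $l_1,\dots,l_r\in L$ be homogeneous. Then there is an element $w\in L$, depending only on $f$ and the $l_i$, such that
\begin{equation}\label{sign}
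f(b_1\otimes l_1,\dots,b_r\otimes l_r)=b_1\cdots b_r\otimes w
\end{equation}
for every $B$ and all $b_i\in B$ of the same parity as $l_i$.

Put
$$
E_n(x_1,\dots,x_n,y):=\sum_{\sigma\in S_n}\ad x_{\sigma(1)}\cdots \ad x_{\sigma(n)}(y).
$$
The $n$-Engel identity implies $E_n=0$ by linearization. The converse holds if $p>n$, since $E_n(x,\dots,x,y)=n!\,(\ad x)^ny$.

\begin{lemma}\label{scalars}
Let $p>n$. If $L$ is $n$-Engel, then $(B\otimes L)_0$ is $n$-Engel for every supercommutative algebra $B$. An ordinary Lie algebra is $n$-Engel if and only if it is $n$-Engel as a purely even superalgebra.
\end{lemma}

\begin{proof}
Apply \eqref{sign} to $f=E_n$. For $B=G$ we may take the $b_i$ to be monomials in disjoint sets of generators, so that their product is nonzero. Hence $L$ is $n$-Engel if and only if all the elements $w$ vanish. Both statements follow.
\end{proof}

\subsection{The Engel polynomial in degree $p$}
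The next lemma is well known.

\begin{lemma}\label{symm}
In characteristic $p$, the Lie polynomial $E_{p-1}$ is symmetric in all $p$ of its arguments.
\end{lemma}

\begin{proof}
The free Lie algebra embeds into the free associative algebra, so we may compute in the latter. Left and right multiplication by $x$ commute, and $\binom{p-1}{i}=(-1)^i$ in $\kk$. Therefore
$$
(\ad x)^{p-1}y=\sum_{i+j=p-1}x^iyx^j.
$$
Linearizing in $x$ gives $E_{p-1}(x_1,\dots,x_p)=\sum_{\sigma\in S_p}x_{\sigma(1)}\cdots x_{\sigma(p)}$.
\end{proof}

\subsection{Brackets of two Engel words}
For $n\ge 1$ put
$$
\nu(n):=\left\lfloor \frac{3n-1}{2}\right\rfloor .
$$
Thus $\nu(n)\ge n$ and $2\nu(n)\ge 3n-2$.

\begin{lemma}\label{two}
Let $\nu=\nu(n)$ and $p>\nu$. Let $\h$ be an $n$-Engel Lie algebra, let $a,b,c\in \h$, and put $\alpha=\ad a$. Then
$$
\alpha^l[\alpha^ib,\alpha^jc]=0\quad\text{whenever } i+j+l=\nu .
$$
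\end{lemma}

\begin{proof}
Define a linear map $\mu:\kk[u,v]\to \h$ by $\mu(u^iv^j)=[\alpha^ib,\alpha^jc]$. By the Leibniz rule, $\mu((u+v)f)=\alpha\mu(f)$. Since $\alpha^n=0$, the map $\mu$ vanishes on the ideal
$$
I=(u^n,\ v^n,\ (u+v)^n).
$$
So it suffices to show that $I$ contains all forms of degree $\nu$.

Let $u,v$ act on $\kk[s,t]$ by $\partial_s,\partial_t$. For each $d\le \nu$ this defines a perfect pairing between the forms of degree $d$ in the two rings, because $p>d$. Let $F(s,t)$ be a form of degree $\nu$ which is orthogonal to the degree $\nu$ part of $I$. The forms $\partial_s^nF$, $\partial_t^nF$ and $(\partial_s+\partial_t)^nF$ are orthogonal to all forms of degree $\nu-n$, so they vanish.

The equation $\partial_s^nF=0$ says that $F$ has degree less than $n$ in $s$, so $F$ is divisible by $t^{\nu-n+1}$. After linear changes of variables, the other two equations show that $F$ is divisible by $s^{\nu-n+1}$ and by $(s-t)^{\nu-n+1}$. But $3(\nu-n+1)>\nu$. Hence $F=0$.
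\end{proof}

\section{Adjoining an odd derivation}

\subsection{The construction}
Let $\Lambda(\xi)=\kk\oplus\kk\xi$ be the Grassmann algebra on one generator. For a Lie superalgebra $L$, the operator $\partial=\partial/\partial\xi$ is an odd derivation of $\Lambda(\xi)\otimes L$ with $\partial^2=0$.

\begin{definition}
We denote by $L^\sharp$ the semidirect product
$$
(\Lambda(\xi)\otimes L)\rtimes\kk\partial,
$$
where $\partial$ is odd and $[\partial,\partial]=0$.
\end{definition}

We identify $L$ with the subalgebra $1\otimes L$. Then
\begin{equation}\label{gen}
[\partial,\xi l]=l\qquad (l\in L),
\end{equation}
so the ideal of $L^\sharp$ generated by $\partial$ contains $L$.

Let us describe the envelope of $L^\sharp$. Put $B=G\otimes\Lambda(\xi)$. Then
$$
G(L^\sharp)=\h\rtimes\dd,\qquad \h=(B\otimes L)_0,\qquad \dd=\{\theta\partial:\ \theta\in G_1\}.
$$
The subalgebra $\dd$ is abelian, so all brackets in $G(L^\sharp)$ lie in $\h$. For $d\in\dd$ and $a\in\h$ we write $da$ for $[d,a]$.

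\begin{lemma}\label{twice}
For $d\in\dd$, $a\in\h$ and $i\ge 0$, the operator $d(\ad a)^id$ vanishes on $\h$.
\end{lemma}

\begin{proof}
Let $d=\theta\partial$. The subspace $(\theta B\otimes L)_0$ is an ideal of $\h$ containing $d\h$. It is annihilated by $d$, since $\theta^2=0$.
\end{proof}

\subsection{The Engel index in general}

\begin{proposition}\label{general}
Let $L$ be an $n$-Engel Lie superalgebra, and let $p>\nu(n)$. Then $L^\sharp$ is $(\nu(n)+3)$-Engel.
\end{proposition}

\begin{proof}
Write $\nu=\nu(n)$. By Lemma \ref{scalars}, $\h$ is $n$-Engel. Let $z=a+d$ with $a\in\h$ and $d\in\dd$, and put $\alpha=\ad a$. By Lemma \ref{twice}, on $\h$ we have
$$
(\ad z)^{\nu+2}=\alpha^{\nu+2}+\sum_{i+j=\nu+1}\alpha^id\alpha^j.
$$
The first term is zero, as $\nu\ge n$. For $b\in\h$ and $i+j=\nu+1$, the Leibniz rule gives
$$
\alpha^id\alpha^jb=\alpha^{\nu+1}(db)+\sum_{r+s=j-1}\alpha^{i+r}[da,\alpha^sb].
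$$
The first term on the right is again zero. The remaining terms vanish by Lemma \ref{two}, because $i+r+s=\nu$.

Thus $(\ad z)^{\nu+2}$ vanishes on $\h$. Since $\ad z$ maps $G(L^\sharp)$ into $\h$, we get $(\ad z)^{\nu+3}=0$.
\end{proof}

\subsection{The Engel index $p-1$}
For $n=p-2$, Proposition \ref{general} is of no use. In this case, however, there is an exact criterion.

\begin{theorem}\label{exact}
Let ${\rm char}(\kk)=p$, and let $L$ be a Lie superalgebra. The following are equivalent:

(1) $L$ is $(p-2)$-Engel;

(2) $L^\sharp$ is $(p-1)$-Engel.
\end{theorem}

\begin{proof}
For $a\in\h$ and $d\in\dd$ we have
\begin{equation}\label{shift}
(\ad a)^{p-1}d=-(\ad a)^{p-2}(da).
\end{equation}

Assume (1). By Lemma \ref{scalars}, $\h$ is $(p-2)$-Engel. We must show that $E_{p-1}$ vanishes on $G(L^\sharp)$. By multilinearity we may assume that each argument has the form $g\otimes l$, where $g\in G$ and $l$ is either $\partial$ or a homogeneous element of $\Lambda(\xi)\otimes L$. By Lemma \ref{symm} we may also assume that the arguments lying in $\dd$ come last.

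If no argument lies in $\dd$, the value is zero because $\h$ is $(p-2)$-Engel.

Suppose exactly one argument $d$ lies in $\dd$. By \eqref{shift}, $(\ad a)^{p-1}d=0$ for all $a\in\h$. Linearizing in $a$, we get $E_{p-1}(a_1,\dots,a_{p-1},d)=0$ for all $a_i\in\h$.

Suppose at least two arguments lie in $\dd$. By \eqref{sign},
$$
E_{p-1}(g_1\otimes l_1,\dots,g_{p-2}\otimes l_{p-2},\theta\partial,\theta'\partial)
=g_1\cdots g_{p-2}\,\theta\theta'\otimes w,
$$
where $w$ does not depend on $\theta,\theta'$. Interchanging $\theta$ and $\theta'$ changes the sign of the right side, while by Lemma \ref{symm} it preserves the left side. As $p\ne 2$, both sides vanish. This proves (2).

Conversely, assume (2), and let $a_0,b\in G(L)$. Choose distinct generators $\theta,\theta'$ of $G$ which do not occur in $a_0$ or $b$. Put
$$
a=a_0+\theta'\xi b\in\h,\qquad d=\theta\partial .
$$
Then $da=-\theta\theta'b$. Since $(\theta')^2=0$, formula \eqref{shift} gives
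$$
0=(\ad a)^{p-1}d=\theta\theta'(\ad a_0)^{p-2}b.
$$
By the choice of $\theta$ and $\theta'$, it follows that $(\ad a_0)^{p-2}b=0$. This proves (1).
\end{proof}

\section{Lie superalgebras with a non-nilpotent principal ideal}

We will use the following result.

\begin{theorem}[Razmyslov, \cite{R}]\label{raz}
For every prime $p\ge 5$ there is a non-solvable $(p-2)$-Engel Lie algebra of characteristic $p$.
\end{theorem}

Such an algebra exists over any field $\kk$ of characteristic $p$. Indeed, one may regard it as an algebra over $\mathbb{F}_p$ and then extend scalars, which preserves the Engel identity by Lemma \ref{scalars}.

\begin{theorem}\label{super}
Over any field of characteristic $p\ge 5$ there is a $(p-1)$-Engel Lie superalgebra containing an odd element $\partial$ such that $[\partial,\partial]=0$ and the ideal generated by $\partial$ is not solvable. In particular, this superalgebra is not $k$-strong for any $k$.
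\end{theorem}

\begin{proof}
Let $\g$ be as in Theorem \ref{raz}, regarded as a purely even superalgebra. By Lemma \ref{scalars} and Theorem \ref{exact}, $\g^\sharp$ is $(p-1)$-Engel. By \eqref{gen}, the ideal generated by $\partial$ contains $\g$.
\end{proof}

\begin{remark}
The element $\partial$ does not give a counterexample to Zelmanov's conjecture in the ordinary Lie algebra $G(\g^\sharp)$. There it is replaced by the elements $\theta\partial$, and each of them generates an abelian ideal because $\theta^2=0$.
\end{remark}

\section{Consequences for ordinary Lie algebras}

\subsection{An even generator}
Let $\g$ be an ordinary Lie algebra. We apply the construction twice, writing $\eta$ and $\partial'$ for the second odd variable and its derivation:
$$
\g^{\sharp\sharp}=(\Lambda(\eta)\otimes\g^\sharp)\rtimes\kk\partial' .
$$
The element $x:=\eta\otimes\partial$ is even, so it belongs to the ordinary Lie algebra
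$$
\widehat\g:=G(\g^{\sharp\sharp}).
$$
Let $I(x)$ be the ideal of $\widehat\g$ generated by $x$.

\begin{lemma}\label{even}
(i) We have $(\ad x)^2=0$.

(ii) If $I(x)$ is nilpotent of class at most $c$, then so is $\g$.
\end{lemma}

\begin{proof}
(i) The operator $(\ad x)^2$ vanishes on $\Lambda(\eta)\otimes\g^\sharp$ because $\eta^2=0$. Also $[\partial',x]=\partial$ and $[x,\partial]=\eta\otimes[\partial,\partial]=0$, so it vanishes on $\partial'$.

(ii) For $\theta,\theta'\in G_1$ and $a\in\g$ we have
$$
[\theta\partial',x]=\theta\partial,\qquad [\theta\partial,\theta'\xi a]=-\theta\theta'a .
$$
Hence $I(x)$ contains $\theta\theta'a$. Given $a_1,\dots,a_{c+1}\in\g$, the elements $y_i=e_{2i-1}e_{2i}a_i$ therefore lie in $I(x)$. Their left-normed bracket is
$$
[y_1,\dots,y_{c+1}]=e_1e_2\cdots e_{2c+2}\otimes[a_1,\dots,a_{c+1}].
$$
The left side is zero, so $[a_1,\dots,a_{c+1}]=0$.
\end{proof}

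\subsection{Zelmanov's conjecture and global nilpotency}

\begin{theorem}\label{ordinary}
Let ${\rm char}(\kk)=p$ and $2p\ge 3n+8$. Let $\g$ be an $n$-Engel Lie algebra. Then $\widehat\g$ is a $(p-1)$-Engel Lie algebra. If $\g$ is not nilpotent, then the principal ideal $I(x)$ of $\widehat\g$ is not nilpotent.
\end{theorem}

\begin{proof}
The inequality $2p\ge 3n+8$ is equivalent to $\nu(n)\le p-5$. So by Proposition \ref{general}, $\g^\sharp$ is $(p-2)$-Engel. By Theorem \ref{exact} applied to $L=\g^\sharp$, the superalgebra $\g^{\sharp\sharp}$ is $(p-1)$-Engel. This is the first statement. The second is Lemma \ref{even}(ii).
\end{proof}

\begin{corollary}\label{threshold}
Suppose that Zelmanov's conjecture holds for $(p-1)$-Engel Lie algebras of characteristic $p$. Then every $n$-Engel Lie algebra of characteristic $p$ with $2p\ge 3n+8$ is nilpotent.
\end{corollary}

\begin{proof}
By assumption, the ideal $I(x)$ in Theorem \ref{ordinary} is nilpotent.
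\end{proof}

By Lemma \ref{even}(i), it is enough to assume the conjecture for elements $x$ with $(\ad x)^2=0$, that is, for Kostrikin's sandwiches. By Theorem \ref{raz}, the inequality in Corollary \ref{threshold} cannot be replaced by $p\ge n+2$ unless the conjecture is false.

\subsection{Comparison of the two nilpotency classes}
Fix the field $\kk$. Let $c(n)$ be the supremum of the nilpotency classes of $n$-Engel Lie algebras over $\kk$. Let $s(n)$ be the supremum of the nilpotency classes of their principal ideals. A non-nilpotent algebra is assigned the class $\infty$.

\begin{theorem}\label{compare}
Let $N=\lfloor (9n+25)/4\rfloor$, and let $p>N$. Then
$$
s(n)\le c(n)\le s(N).
$$
\end{theorem}

\begin{proof}
The first inequality is clear. Put $n_1=\nu(n)+3$ and $n_2=\nu(n_1)+3$. Then $n_1\le (3n+5)/2$ and $n_2\le (3n_1+5)/2$, so $n_1\le n_2\le N$. If $\g$ is $n$-Engel, two applications of Proposition \ref{general} show that $\widehat\g$ is $n_2$-Engel, hence $N$-Engel. The second inequality now follows from Lemma \ref{even}(ii).
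\end{proof}

\begin{corollary}\label{equiv}
The following are equivalent:

(1) there is a constant $C$ such that for all $n\ge 1$ and $p>Cn$, every $n$-Engel Lie algebra of characteristic $p$ is $k$-strong for some $k$;

(2) there is a constant $C'$ such that for all $n\ge 1$ and $p>C'n$, every $n$-Engel Lie algebra of characteristic $p$ is nilpotent.
\end{corollary}

\begin{proof}
Clearly (2) implies (1). Assume (1), where we may take $C\ge 1$. Let $p>9Cn$, and let $\g$ be $n$-Engel. Since $N\le 9n$, we have $p>CN$. By the proof of Theorem \ref{compare}, $\widehat\g$ is $N$-Engel. So $I(x)$ is nilpotent by (1), and $\g$ is nilpotent by Lemma \ref{even}(ii).
\end{proof}

\subsection{The limit of the method}
One may hope to disprove the conjecture by applying Lemma \ref{even} directly to Razmyslov's algebra. This does not work, for the following reason.

\begin{proposition}\label{limit}
Let ${\rm char}(\kk)=p$. If $\widehat\g$ is $(p-1)$-Engel, then $\g$ is $(p-3)$-Engel.
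\end{proposition}

\begin{proof}
By Theorem \ref{exact}, $\g^\sharp$ is $(p-2)$-Engel. Take $a$ and $d$ as in the last paragraph of the proof of that theorem, with $L=\g$. The same computation gives
$$
0=(\ad a)^{p-2}d=\theta\theta'(\ad a_0)^{p-3}b,
$$
and the claim follows.
\end{proof}

We do not know of any non-nilpotent $(p-3)$-Engel Lie algebra of characteristic $p$. There is, however, another way in which Theorem \ref{exact} could lead to an ordinary counterexample.

\begin{question}
Can the Engel index $p-1$ in Theorem \ref{super} be lowered to $p-2$ for some $p$?
\end{question}

Suppose $L$ were such a superalgebra, with odd element $y$. Then $L^\sharp$ would be $(p-1)$-Engel, and the ideal generated by the even element $\xi y$ would contain $y=[\partial,\xi y]$. Choosing Grassmann coefficients in disjoint sets of generators, as in Lemma \ref{even}, we would obtain a non-nilpotent principal ideal in $G(L^\sharp)$. So a positive answer would disprove Zelmanov's conjecture.

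\end{document}
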